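\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremnn}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\act}{G\curvearrowright X}

\title[A short proof of a homological characterization]{A short proof of the homological characterization of topological amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brodzki, Niblo, Nowak and Wright showed that an action of a finitely generated group on a compact space is topologically amenable exactly when its fundamental class in uniformly finite homology is non-zero. We derive their theorem from one explicit formula and one separation of convex sets. The proof applies to every discrete group, and for a non-amenable action it gives the least norm of a bounding chain supported on a given finite set.
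\end{abstract}

\maketitle

Amenability of a group can be read off from a single class, either in bounded cohomology or in uniformly finite homology. The first criterion is due to Johnson \cite{Johnson}, and the second to Block and Weinberger \cite{BW}. A joint proof of the two appears in \cite{BNW}.

Both criteria extend to topologically amenable actions on compact spaces \cite{ADR}, and hence to exact groups, which are the groups acting amenably on their Stone-\v Cech compactifications \cite{HR,Ozawa}. The cohomological criterion was extended by Brodzki, Niblo, Nowak and Wright \cite{means} and by Monod \cite{Monod}. For the homological one, Brodzki, Niblo, Nowak and Wright \cite{BNNW} attached to an action a homology theory $H^{uf}_*(\act)$ and a fundamental class $[\act]$, and proved the following result for finitely generated groups.

\begin{theoremnn}
An action of a discrete group $G$ on a compact Hausdorff space $X$ is topologically amenable precisely when $[\act]\neq0$ in $H_0^{uf}(\act)$.
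\end{theoremnn}

Their proof \cite[Theorems 8 and 9]{BNNW} is the only one we know. Boundaries are rewritten in terms of a finite generating set. In the amenable case, weak-* compactness produces an invariant mean in a double dual, and this mean detects the class. For the converse, a Hahn-Banach extension argument yields a sequence of almost invariant signed functions. These are approximated by finitely supported functions, replaced by their absolute values, and rescaled. The last three steps are quoted rather than proved. The normalization is described in \cite[Remark 12]{means}, which refers to \cite{DN} for the estimates, and also in \cite{Monod}.

We replace those three steps by the single formula
\[
\eta(x)=\frac{(\xi(x)-t)^+}{\norm{(\xi(x)-t)^+}}.
\]
For small $t>0$ it turns a signed function $\xi$ of total mass greater than $1$ into a finitely supported family of probability measures, and no group element moves $\eta$ further than it moves $\xi$. For a non-amenable action, the coboundaries of an entire half-space therefore stay away from zero. Any functional separating them from zero is, up to scale, a chain bounding the fundamental cycle. The other direction takes one inequality. The proof needs no double dual, weak-* compactness, density statement or generating set, and it has no error terms to track. It gives all five equivalent conditions of \cite[Theorem 9]{BNNW}; see Theorem \ref{main}.

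The gain is one of economy, and we do not claim a new strategy. Combining the Hahn-Banach theorem with a normalization is the plan of \cite{BNNW}, and when $X$ is a point the duality argument is already in \cite{NS,BNW}. The operation $u\mapsto(u-t)^+$ is the one-sided form of soft thresholding, familiar from sparse approximation (see, for example, \cite{DFL}). The device of estimating only the positive part of a difference with sum zero is that of Crandall and Tartar \cite{CT}. The inequality used for amenable actions is the analogue of the easy half of Dixmier's criterion \cite{Dixmier}.

\section{The standard module and its homology}

Throughout, $G$ is an arbitrary discrete group acting by homeomorphisms on a non-empty compact Hausdorff space $X$, and scalars are real. The group acts on $\ell^1(G)$ by left translation. For $u\in\ell^1(G)$ we write $\norm{u}$ for the $\ell^1$-norm and $u^+$ for the positive part, and inequalities between vectors are read coordinatewise. We give $C(X,\ell^1(G))$ the supremum norm and the isometric action
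\[
(g\xi)(x)=g\bigl(\xi(g^{-1}x)\bigr),
\]
and we write $\xi_g(x)$ for the coordinate of $\xi(x)$ at $g$.

\begin{definition}[\cite{means,BNNW}]
The \emph{standard module} $W=W_0(G,X)$ consists of those $\xi\in C(X,\ell^1(G))$ for which $\sum_g\xi_g(x)$ does not depend on $x$. This sum is denoted $\sigma(\xi)$, and $N=N_0(G,X)$ is the kernel of $\sigma$.
\end{definition}

The dual $W^*$ is a $G$-module under $(g\phi)(\xi)=\phi(g^{-1}\xi)$, and $\sigma$ is an invariant element of it.

\begin{definition}[\cite{BNNW}]
The \emph{uniformly finite homology} of the action is the group homology $H^{uf}_n(\act)=H_n(G,W^*)$. In particular $H_0^{uf}(\act)=W^*/B$, where the space $B$ of boundaries is spanned by the functionals $\phi-g\phi$. The \emph{reduced} group is $\overline{H}^{uf}_0(\act)=W^*/\overline{B}$, the closure being taken in norm. The \emph{fundamental class} $[\act]$ is the image of $\sigma$ in either quotient.
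\end{definition}

For a finite non-empty set $S\subseteq G$, give $W^S$ the maximum norm and put
\[
\delta_S\colon W\to W^S,\qquad \delta_S\xi=(\xi-s\xi)_{s\in S}.
\]
Since $(\phi-s^{-1}\phi)(\xi)=\phi(\xi-s\xi)$, the boundaries are exactly the functionals $\psi\circ\delta_S$ with $S$ finite and $\psi\in(W^S)^*$.

\section{Detecting amenability}

Let $P$ be the set of $\eta\in W$ such that every $\eta(x)$ is a probability measure and $\eta_g=0$ for all but finitely many $g$.

\begin{definition}
The action is \emph{topologically amenable} if $\inf_{\eta\in P}\norm{\delta_S\eta}=0$ for every finite non-empty $S\subseteq G$.
\end{definition}

If $G$ is finitely generated, it suffices to test one finite symmetric generating set, because $\norm{\eta-gk\eta}\le\norm{\eta-g\eta}+\norm{\eta-k\eta}$. This is the form of the definition used in \cite{BNNW}.

\begin{lemma}\label{threshold}
For each $\xi\in W$ with $\sigma(\xi)>1$ there is $\eta\in P$ such that $\norm{\eta-g\eta}\le\norm{\xi-g\xi}$ for all $g\in G$.
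\end{lemma}

\begin{proof}
For $t>0$ define $T_t\colon\ell^1(G)\to\ell^1(G)$ by $(T_tu)_g=\max\{u_g-t,0\}$. This map commutes with translations and satisfies $T_tu-T_tv\le(u-v)^+$, so it is continuous. As $t$ decreases to $0$, the norm $\norm{T_t\xi(x)}$ increases to $\norm{\xi(x)^+}\ge\sigma(\xi)>1$. The nested open sets $\{x:\norm{T_t\xi(x)}>1\}$ thus cover $X$, and one of them equals $X$. Fix such a $t$, write $T=T_t$, and put
\[
\eta(x)=T\xi(x)/\norm{T\xi(x)}.
\]
The compact set $\xi(X)$ is covered by finitely many open balls of radius $t$ with finitely supported centres. For $g$ outside the supports of these centres we have $\xi_g<t$, so $\eta_g=0$. Hence $\eta\in P$.

Now fix $g$ and $x$. Let $u,v$ be the vectors $\xi(x)$ and $(g\xi)(x)$, ordered so that $\norm{Tu}\ge\norm{Tv}$. In the same order, $\eta(x)$ and $(g\eta)(x)$ are $p=Tu/\norm{Tu}$ and $q=Tv/\norm{Tv}$. Since $\norm{Tu}>1$,
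\[
p-q\le\frac{Tu-Tv}{\norm{Tu}}\le(u-v)^+.
\]
Both $p-q$ and $u-v$ have sum zero, so
\[
\norm{p-q}=2\norm{(p-q)^+}\le2\norm{(u-v)^+}=\norm{u-v}.
\]
Taking the supremum over $x$ finishes the proof.
\end{proof}

We use two textbook results. One is the long exact sequence in group homology associated with a short exact sequence of coefficients \cite[III.6]{Brown}. The other is the Hahn-Banach separation theorem \cite[Theorem 3.4]{Rudin}, applied to a convex set and an open ball: if $K$ is a non-empty convex subset of a normed space and $\norm{v}\ge h>0$ for all $v\in K$, then some functional of norm $1$ is at least $h$ on $K$.

\begin{theorem}\label{main}
For an action of a discrete group $G$ on a non-empty compact Hausdorff space $X$, the following are equivalent:
\begin{enumerate}
\item the action is topologically amenable;
\item the fundamental class is non-zero in $\overline{H}^{uf}_0(\act)$;
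\item the fundamental class is non-zero in $H^{uf}_0(\act)$;
\item the restriction map $H_0^{uf}(\act)\to H_0(G,N^*)$ has non-zero kernel;
\item the restriction map $H_1^{uf}(\act)\to H_1(G,N^*)$ is onto.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\implies(2)$. Every $\eta\in P$ has $\norm{\eta}=\sigma(\eta)=1$, so any boundary $\psi\circ\delta_S$ satisfies
\[
\norm{\sigma-\psi\circ\delta_S}\ge1-\norm{\psi}\,\norm{\delta_S\eta}.
\]
Taking the supremum over $\eta\in P$ shows that $\sigma$ is at distance at least $1$ from $B$.

$(2)\implies(3)$ holds because $B\subseteq\overline{B}$.

$(3)\implies(1)$. If the action is not amenable, there are $S$ and $h>0$ with $\norm{\delta_S\eta}\ge h$ on $P$. By Lemma \ref{threshold} the same bound holds on the half-space $A=\{\xi\in W:\sigma(\xi)>1\}$. Separation, applied to $K=\delta_SA$, gives $\psi\in(W^S)^*$ of norm $1$ with $\psi\circ\delta_S\ge h$ on $A$. As $A+N=A$, a linear functional bounded below on $A$ vanishes on $N=\ker\sigma$. Therefore $\psi\circ\delta_S=c\sigma$ for some constant $c$, and the lower bound forces $c\ge h>0$. So $\sigma$ is a boundary.

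$(3)\iff(4)\iff(5)$. Since $N$ is a closed hyperplane in $W$, the sequence of $G$-modules $0\to\R\sigma\to W^*\to N^*\to0$ is exact. It gives the exact sequence
\[
H_1^{uf}(\act)\to H_1(G,N^*)\to\R\xrightarrow{\ j\ }H_0^{uf}(\act)\to H_0(G,N^*),
\]
with $j(1)=[\act]$. By exactness, (4) says that $j$ has non-zero image and (5) says that $j$ has zero kernel. Each of these means $j(1)\neq0$.
\end{proof}

\section{The relation with Reiter constants and invariant means}

We end with two consequences of the proof. Because Lemma \ref{threshold} loses no constant, the argument measures the size of a bounding chain exactly. Define the Reiter constant of a finite non-empty set $S\subseteq G$ by $h_S=\inf_{\eta\in P}\norm{\delta_S\eta}$.

\begin{corollary}
The equation $\sigma=\psi\circ\delta_S$ has a solution $\psi\in(W^S)^*$ if and only if $h_S>0$. In that case the least norm of a solution is $1/h_S$.
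\end{corollary}

\begin{proof}
Evaluating a solution on $P$ gives $1\le\norm{\psi}\,h_S$. Conversely, if $h_S>0$, the proof of $(3)\implies(1)$ with $h=h_S$ gives a solution of norm $1/c\le1/h_S$.
\end{proof}

This extends to actions the dual description of the Cheeger constant noted by Nowak and \v Spakula \cite[Remark 4.6]{NS}. A related linear programming duality for property A on finite graphs was studied by Bell and Nag\'orko \cite{BN}.

Finally, an invariant mean for the action, in the sense of \cite{means}, is an element $\mu\in W^{**}$ that vanishes on $B$ and satisfies $\mu(\sigma)=1$. By the Hahn-Banach theorem such a $\mu$ exists exactly when $\sigma\notin\overline{B}$. Theorem \ref{main} therefore recovers \cite[Theorem A]{means}, that an action is amenable if and only if it has an invariant mean, without the theorems of Goldstine and Mazur used there.

\end{document}
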